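\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{R}^{n\times n}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\Bog}{\mathcal{B}}
\newcommand{\Sol}{C^\infty_{c,\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
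\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\DIV}{div}

\begin{document}

\begin{center}
{\Large\bf A short proof of the geometric linearization theorem\\[1mm]
for incompressible elastic materials}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Jesenko and Schmidt identified the small displacement $\Gamma$-limit of incompressible multiwell energies as a relaxed functional on solenoidal fields. We give a short proof of their theorem in its full generality. It needs no compressible approximation, no $\Gamma$-closure theorem and no prior result on quasiconvexity. One covering argument supplies both inequalities in the relaxation formula. Recovery sequences arise by transporting the boundary deformation along a flow that has to preserve volume only near the body.
\end{abstract}

%--------------------------------------------------------------------------
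\section{Introduction}
%--------------------------------------------------------------------------

An elastic body under small loads is commonly described by an energy that depends only on the infinitesimal strain. For a single energy well, Dal Maso, Negri and Percivale \cite{DNP} derived this description from finite elasticity by $\Gamma$-convergence, using the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}. Schmidt \cite{Schmidt} considered several wells whose mutual distances are comparable to the displacements. In that regime microstructure survives, and the limiting energy has to be relaxed. See also \cite{ABK,JS14}.

For rubber-like materials one further imposes $\det\nabla y=1$ on the deformation $y$. Mainini and Percivale treated single wells under this constraint, with Dirichlet conditions on smooth domains in \cite{MP22} and for pure traction problems in \cite{MP20}. Independently of \cite{MP22}, Jesenko and Schmidt \cite{JS} addressed general multiwell densities on Lipschitz domains with inhomogeneous data on a part of the boundary. Their limit functional is finite only on solenoidal displacements, and its density is an envelope formed with solenoidal test fields. The result applies, for instance, to nematic elastomers.

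The proof in \cite{JS} passes through the compressible theory twice. The envelope is identified by penalizing the divergence and applying the classical relaxation and semicontinuity theorems together with Korn's inequality. For the lower bound, the nonlinear density is extended to compressible deformations, penalized and truncated, so that the $\Gamma$-closure theory of \cite{JS14} becomes applicable, and the penalty is then sent to infinity. The upper bound involves a solenoidal extension to a ball, a density theorem on that ball with the Dirichlet boundary removed, and an extension of the boundary data.

The purpose of this note is to prove the main theorem of \cite{JS} without these constructions. There are three simplifications.
\begin{itemize}
\item We work with the cell formula for the envelope and freeze the integrand on a Vitali family of balls. The same covering lemma gives the upper and the lower estimate, and the upper estimate shows that the cell formula is the envelope.
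\item Along a sequence of bounded energy, the divergence and the difference between the nonlinear and the linearized energy density tend to zero in measure. After concentrations have been removed, this suffices for the lower bound. No auxiliary energies are introduced.
\item For the upper bound we apply a flow \emph{after} the boundary deformation. The data then need not be extended, and the generating field has to be solenoidal only near $\overline\Omega$. Such fields are dense by two applications of the Bogovskii operator.
\end{itemize}
Beyond basic measure theory and Sobolev spaces, we use geometric rigidity, the Bogovskii operator and the decomposition lemma of \cite{FMP,Kristensen}. All three also underlie the proof in \cite{JS}, the last one through \cite{JS14}. They are stated in the appendix, which includes the short derivation of the decomposition lemma from the boundedness of the Riesz transforms.

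Several ideas are taken from earlier work. Flows of solenoidal fields were used for recovery sequences in both \cite{JS} and \cite{MP22}, and \cite{JS} composes them with the boundary deformation, in the opposite order. The comparison of two energies along an equiintegrable modification is the mechanism behind \cite{JS14}. Relaxation under a divergence constraint goes back to Braides \cite{Braides}, see also \cite{BFL,FM}. Freezing and covering arguments are classical in relaxation theory, cf.\ \cite{AF,CD}, as is the use of the Bogovskii operator to correct a divergence, cf.\ \cite[Chapter~III]{Galdi}.

%--------------------------------------------------------------------------
\section{Main convergence result}
%--------------------------------------------------------------------------

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $1<p<\infty$. Matrices carry the Frobenius norm. We write $\M_\dev$ for the trace-free matrices and set
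\[
X_\dev:=X-\tfrac{\tr X}{n}\Id,\qquad X_\sym:=\tfrac12(X+X^T),\qquad \E u:=(\nabla u)_\sym .
\]
The hypotheses are those of \cite{JS}. They are required for a.e.\ $x\in\Omega$, with fixed constants $\alpha,\beta>0$. The nonlinear densities $W_\eps:\Omega\times\M\to\R\cup\{\infty\}$ satisfy:
\begin{enumerate}[label=(NL\arabic*),leftmargin=16mm]
\item $W_\eps$ is Borel measurable;
\item $W_\eps(x,X)=\infty$ for $X\notin\SL(n)$;
\item $W_\eps(x,RX)=W_\eps(x,X)$ for $R\in\SO(n)$ and $X\in\SL(n)$;
\item $W_\eps(x,X)\ge\alpha\dist^p(X,\SO(n))-\beta\eps^p$ for $X\in\SL(n)$.
\end{enumerate}
The linearized density $V:\Omega\times\M\to\R\cup\{\infty\}$ satisfies:
\begin{enumerate}[label=(L\arabic*),leftmargin=16mm]
\item $V$ is Borel measurable, and for $Z,Z'\in\M_\dev$
\[ |V(x,Z)-V(x,Z')|\le\beta(1+|Z|^{p-1}+|Z'|^{p-1})|Z-Z'|; \]
\item $V(x,Z)=\infty$ for $Z\notin\M_\dev$;
\item $V(x,Z)=V(x,Z_\sym)$ for $Z\in\M$;
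\item $\alpha|Z_\sym|^p-\beta\le V(x,Z)\le\beta|Z|^p+\beta$ for $Z\in\M_\dev$.
\end{enumerate}
The two are compared through $V_\eps(x,Z):=\eps^{-p}W_\eps(x,e^{\eps Z})$, $Z\in\M_\dev$.

The Dirichlet boundary is a closed, possibly empty set $D\subset\partial\Omega$, and $W^{1,p}_D(\Omega;\R^n)$ denotes the closure in $W^{1,p}(\Omega;\R^n)$ of the restrictions of fields in $C_c^\infty(\R^n\setminus D;\R^n)$. The boundary deformations $w_\eps=\id+\eps g_\eps$ satisfy
\[
\det\nabla w_\eps=1\quad\text{a.e.\ in }\Omega,\qquad g_\eps\to g\quad\text{in }W^{1,\infty}(\Omega;\R^n).
\]
Expanding the determinant gives $\DIV g=0$. If $D=\emptyset$, the data are irrelevant and we take $g_\eps=g=0$. The admissible displacements are
\begin{align*}
\Adm_\eps&:=\{u\in g_\eps+W^{1,p}_D(\Omega;\R^n):\det(\Id+\eps\nabla u)=1\text{ a.e.}\},\\
\Adm&:=\{u\in g+W^{1,p}_D(\Omega;\R^n):\DIV u=0\}.
\end{align*}
Let $\overline V(x,\cdot)$ be the iqc-envelope of $V(x,\cdot)|_{\M_\dev}$, as recalled in Definition~\ref{def:iqc}. We set
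\begin{align*}
\F_\eps(u)&:=\frac1{\eps^p}\int_\Omega W_\eps(x,\Id+\eps\nabla u)\,dx&&\text{for }u\in\Adm_\eps,\\
\F_\rel(u)&:=\int_\Omega\overline V(x,\E u)\,dx&&\text{for }u\in\Adm,
\end{align*}
and extend both functionals by $\infty$ to $L^p(\Omega;\R^n)$.

\begin{theo}[{Jesenko and Schmidt \cite[Theorem~2.1]{JS}}]\label{theo:gamma}
Assume (NL1)--(NL4), (L1)--(L4) and
\begin{equation}\label{eq:C}
\lim_{\eps\to0}\int_\Omega\ \sup_{Z\in\M_\dev,\,|Z|\le r}|V_\eps(x,Z)-V(x,Z)|\,dx=0
\qquad\text{for all }r>0.\tag{C}
\end{equation}
Then $\F_\eps$ $\Gamma$-converges to $\F_\rel$ in $L^p(\Omega;\R^n)$ as $\eps\to0$.
\end{theo}

\begin{rem}
The statement in \cite{JS} also asks that $\R^n\setminus D$ have the cone property. The proof below uses neither this condition nor (NL3).
\end{rem}

%--------------------------------------------------------------------------
\section{Quasiconvexity on incompressible fields}
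%--------------------------------------------------------------------------

For an open set $U\subset\R^n$ let $\Sol(U):=\{\varphi\in C_c^\infty(U;\R^n):\DIV\varphi=0\}$. Compactly supported fields are always extended by zero.

\begin{definition}\label{def:iqc}
A Borel function $q:\M_\dev\to\R\cup\{\infty\}$ is called \emph{iqc} (quasiconvex on incompressible fields) if
$\int_U q(X+\nabla\varphi)\,dy\ge|U|\,q(X)$
for all $X\in\M_\dev$, all bounded Lipschitz domains $U$ and all $\varphi\in\Sol(U)$. The \emph{iqc-envelope} of a function on $\M_\dev$ is the supremum of its iqc minorants.
\end{definition}

In this section $A\subset\R^n$ is bounded and open, and $f:A\times\M\to\R$ is a Borel function such that, for all $x$, $X$ and $Y$,
\begin{equation}\label{eq:f}
\begin{gathered}
0\le f(x,X)\le\beta(1+|X|^p),\\
|f(x,X)-f(x,Y)|\le\beta(1+|X|^{p-1}+|Y|^{p-1})|X-Y|.
\end{gathered}
\end{equation}
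By H\"older's inequality, any $G,H\in L^p(A;\M)$ satisfy
\begin{equation}\label{eq:cont}
\int_A|f(x,G)-f(x,H)|\,dx\le C\big(1+\|G\|_{L^p}+\|H\|_{L^p}\big)^{p-1}\|G-H\|_{L^p}.
\end{equation}
For a ball $B$ we put
\[
\hat f(x,X):=\inf_{\varphi\in\Sol(B)}\frac1{|B|}\int_B f(x,X+\nabla\varphi(y))\,dy .
\]
By scaling, $\hat f$ does not depend on $B$, and clearly $0\le\hat f\le f$. The infimum may be restricted to a countable $C^1$-dense set of test fields, so $\hat f$ is a Borel function.

\begin{theo}\label{theo:iqc}
Let $G\in L^p(A;\M)$.
\begin{enumerate}
\item There are $\varphi_k\in\Sol(A)$ with $\varphi_k\to0$ uniformly and
\[ \limsup_{k\to\infty}\int_A f(x,G+\nabla\varphi_k)\,dx\le\int_A\hat f(x,G)\,dx. \]
\item Suppose that $z_j\in W^{1,p}(A;\R^n)$ satisfy
\begin{equation}\label{eq:z}
z_j\to0\text{ in }L^p,\qquad \DIV z_j\to0\text{ in }L^p,\qquad(|\nabla z_j|^p)\text{ is equiintegrable}.
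\end{equation}
Then
\[ \liminf_{j\to\infty}\int_A f(x,G+\nabla z_j)\,dx\ge\int_A\hat f(x,G)\,dx. \]
\item For every $x\in A$, the iqc-envelope of $f(x,\cdot)|_{\M_\dev}$ is $\hat f(x,\cdot)|_{\M_\dev}$.
\end{enumerate}
\end{theo}

The proof rests on two lemmas. Fix a representative of $G$ and define
\[ h(x,X):=f(x,G(x)+X)-\hat f(x,G(x)),\qquad a(x):=f(x,G(x)). \]
Then $a\in L^1(A)$, $h(x,0)\le a(x)$ and $h(x,X)\ge-a(x)$. Moreover,
\begin{equation}\label{eq:zero}
\inf_{\varphi\in\Sol(B)}\int_B h(x_0,\nabla\varphi(y))\,dy=0\qquad\text{for every $x_0\in A$ and every ball $B$.}
\end{equation}

\begin{lemma}\label{lemma:cover}
Let $\eta>0$ and let $r:A\to[0,\infty)$ be any function. There are finitely many disjoint balls $B_i=B_{\rho_i}(x_i)\subset A$ with $\rho_i\,r(x_i)\le\eta$ and
\[
\int_{A\setminus\bigcup_iB_i}a\,dx+\sum_i\int_{B_i}\ \sup_{|X|\le r(x_i)}|h(x,X)-h(x_i,X)|\,dx\le\eta .
\]
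\end{lemma}

\begin{proof}
For each $k\in\N$, the map $x\mapsto h(x,\cdot)$ is integrable with values in the separable Banach space $C(\{|X|\le k\})$. Almost every $x_0\in A$ is a Lebesgue point of all these maps. For such $x_0$ and all sufficiently small $\rho$ we have $\overline{B_\rho(x_0)}\subset A$, $\rho\,r(x_0)\le\eta$ and
\[ \int_{B_\rho(x_0)}\ \sup_{|X|\le r(x_0)}|h(x,X)-h(x_0,X)|\,dx\le\frac{\eta}{2|A|}\,|B_\rho(x_0)|. \]
By Vitali's covering theorem, countably many disjoint balls of this kind cover almost all of $A$. Keep finitely many, so that the integral of $a$ over the remaining set is at most $\eta/2$.
\end{proof}

\begin{lemma}\label{lemma:cutoff}
If $(z_j)$ satisfies \eqref{eq:z} and $B\subset A$ is a ball, then there are $\varphi_j\in\Sol(B)$ with $\|\nabla\varphi_j-\nabla z_j\|_{L^p(B)}\to0$.
\end{lemma}

\begin{proof}
Choose $\theta_j\in C_c^\infty(B;[0,1])$ such that $|B\cap\{\theta_j\ne1\}|\to0$, so slowly that $\|\nabla\theta_j\|_{L^\infty}\|z_j\|_{L^p}\to0$. By equiintegrability,
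\[ \nabla(\theta_jz_j)-\nabla z_j=(\theta_j-1)\nabla z_j+z_j\otimes\nabla\theta_j\to0\quad\text{in }L^p(B). \]
Mollifying $\theta_jz_j$ gives $\psi_j\in C_c^\infty(B;\R^n)$ with $\nabla\psi_j-\nabla z_j\to0$, and hence $\DIV\psi_j\to0$, in $L^p(B)$. Take $\varphi_j:=\psi_j-\Bog_B\DIV\psi_j$, where $\Bog_B$ is the Bogovskii operator of Theorem~\ref{theo:Bog}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:iqc}]
(a) Let $\eta>0$. For each $x_0\in A$, use \eqref{eq:zero} to pick $\psi_{x_0}\in\Sol(B_1(0))$ such that the mean of $h(x_0,\nabla\psi_{x_0})$ over $B_1(0)$ is at most $\eta$. Apply Lemma~\ref{lemma:cover} with $r(x_0):=\|\psi_{x_0}\|_{L^\infty}+\|\nabla\psi_{x_0}\|_{L^\infty}$ and set
\[ \varphi(x):=\sum_i\rho_i\,\psi_{x_i}\Big(\frac{x-x_i}{\rho_i}\Big). \]
Then $\varphi\in\Sol(A)$, $\|\varphi\|_{L^\infty}\le\eta$ and
\[ \int_Ah(x,\nabla\varphi)\,dx\le\sum_i\int_{B_i}h(x_i,\nabla\varphi)\,dx+\eta\le(|A|+1)\eta . \]
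The choice $\eta=1/k$ yields $\varphi_k$.

(b) Let $\eta>0$. By \eqref{eq:f}, $h(x_0,X)\le C_0|X|^p$ whenever $|X|\ge1+|G(x_0)|$, where $C_0:=\beta(1+2^p)$. By equiintegrability there is $R\ge1$ with
\[ \sup_j\int_{\{|\nabla z_j|>R\}}\big(a+C_0|\nabla z_j|^p\big)\,dx\le\eta . \]
Apply Lemma~\ref{lemma:cover} with $r(x_0):=R+|G(x_0)|$. Outside the balls we use $h\ge-a$. On $B_i$, the difference $h(x,\nabla z_j)-h(x_i,\nabla z_j)$ is controlled by the lemma where $|\nabla z_j|\le r(x_i)$, and it is at least $-a-C_0|\nabla z_j|^p$ where $|\nabla z_j|>r(x_i)$. Thus
\[ \int_Ah(x,\nabla z_j)\,dx\ge\sum_i\int_{B_i}h(x_i,\nabla z_j)\,dx-2\eta\qquad\text{for all }j. \]
By Lemma~\ref{lemma:cutoff}, and \eqref{eq:cont} for the integrand $f(x_i,\cdot)$, we may replace $z_j$ in the $i$-th term by an element of $\Sol(B_i)$, with an error that vanishes as $j\to\infty$. The resulting terms are nonnegative by \eqref{eq:zero}. Hence $\liminf_j\int_Ah(x,\nabla z_j)\,dx\ge-2\eta$, and $\eta$ was arbitrary.

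(c) Fix $x$ and omit it from the notation. Testing Definition~\ref{def:iqc} on a ball shows that every iqc minorant of $f$ lies below $\hat f$. Since $\hat f\le f$, it remains to see that $\hat f$ is iqc. Given $X$, $U$ and $\varphi\in\Sol(U)$, apply (a) on a ball $B\supset U$ to this frozen integrand and $G=X+\nabla\varphi$. As $\varphi+\varphi_k\in\Sol(B)$, we get
\[ |B|\hat f(X)\le\limsup_{k\to\infty}\int_Bf(X+\nabla\varphi+\nabla\varphi_k)\,dy\le\int_B\hat f(X+\nabla\varphi)\,dy . \]
Now subtract $|B\setminus U|\hat f(X)$ from both sides.
\end{proof}

%--------------------------------------------------------------------------
\section{Proof of the main convergence result}
%--------------------------------------------------------------------------

Adding $\beta\eps^p$ to $W_\eps$ and $\beta$ to $V$ preserves \eqref{eq:C} and adds $\beta|\Omega|$ to both $\F_\eps$ and $\F_\rel$. After doing so, enlarging $\beta$ and changing $V$ on a null set of points $x$, we may assume that $W_\eps\ge\alpha\dist^p(\cdot,\SO(n))$ and that
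\[ f(x,X):=V(x,X_\dev) \]
satisfies \eqref{eq:f} on $A=\Omega$. By (L3), $f$ and therefore $\hat f$ do not change when a skew-symmetric matrix is added to $X$. So Theorem~\ref{theo:iqc}(c) gives
\begin{equation}\label{eq:Frel}
\F_\rel(u)=\int_\Omega\hat f(x,\nabla u)\,dx\qquad\text{for }u\in\Adm .
\end{equation}
Condition \eqref{eq:C} enters both bounds only through the following lemma.

\begin{lemma}\label{lemma:lin}
Let $r>0$. There are functions $\omega_\eps\to0$ in $L^1(\Omega)$ such that, for $\eps\le\frac1{2r}$,
\[ |\tr X|+\big|\eps^{-p}W_\eps(x,\Id+\eps X)-f(x,X)\big|\le\omega_\eps(x) \]
whenever $|X|\le r$ and $\det(\Id+\eps X)=1$.
\end{lemma}

\begin{proof}
Define $Z:=\eps^{-1}\log(\Id+\eps X)$ by the power series. Then $|Z-X|\le\eps r^2$, so $|Z|\le2r$. From $e^{\eps\tr Z}=\det e^{\eps Z}=1$ we get $\tr Z=0$. Hence $\eps^{-p}W_\eps(x,\Id+\eps X)=V_\eps(x,Z)$ and $f(x,Z)=V(x,Z)$. By \eqref{eq:f}, we can take
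\[ \omega_\eps(x):=C_r\,\eps+\sup_{Z\in\M_\dev,\,|Z|\le2r}|V_\eps(x,Z)-V(x,Z)| \]
with a constant $C_r$ independent of $x$ and $\eps$.
\end{proof}

\subsection{The liminf-inequality}

\begin{proof}[Proof of the lower bound in Theorem~\ref{theo:gamma}]
Let $\eps_j\to0$ and $u_j\to u$ in $L^p(\Omega;\R^n)$. We may assume that $u_j\in\Adm_{\eps_j}$ and that $\F_{\eps_j}(u_j)$ has a finite limit. Theorem~\ref{theo:rigidity}, applied to $\id+\eps_ju_j$, gives constant matrices $M_j=(R_j-\Id)/\eps_j$ such that $\nabla u_j-M_j$ is bounded in $L^p$. For a fixed $\theta\in C_c^\infty(\Omega)$ with integral $1$,
\[ M_j=\int_\Omega\theta\,(M_j-\nabla u_j)\,dx-\int_\Omega u_j\otimes\nabla\theta\,dx \]
is bounded as well. Hence $u_j\weakly u$ in $W^{1,p}$, and $u-g$ belongs to the weakly closed subspace $W^{1,p}_D(\Omega;\R^n)$.

Put $e_j:=\eps_j^{-p}W_{\eps_j}(\cdot,\Id+\eps_j\nabla u_j)\ge0$. Since $|\{|\nabla u_j|>r\}|\le Cr^{-p}$ for all $j$ and $r$, Lemma~\ref{lemma:lin} shows that
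\begin{equation}\label{eq:measure}
\DIV u_j\to0\quad\text{and}\quad f(\cdot,\nabla u_j)-e_j\to0\qquad\text{in measure.}
\end{equation}
Along a subsequence, Lemma~\ref{lemma:dec} provides $v_j\weakly u$ in $W^{1,p}$ such that $(|\nabla v_j|^p)$ is equiintegrable and $\nabla v_j-\nabla u_j\to0$ in measure. As both gradients are bounded in $L^p$, the Lipschitz estimate in \eqref{eq:f} shows that \eqref{eq:measure} remains true with $v_j$ in place of $u_j$ and the same $e_j$. The functions $|\DIV v_j|^p$ and $(f(\cdot,\nabla v_j)-e_j)^+$ are bounded by $C(1+|\nabla v_j|^p)$, so Vitali's convergence theorem gives
\[ \DIV v_j\to0\quad\text{in }L^p,\qquad\big(f(\cdot,\nabla v_j)-e_j\big)^+\to0\quad\text{in }L^1 . \]
In particular $\DIV u=0$, so $u\in\Adm$, and $z_j:=v_j-u$ satisfies \eqref{eq:z}. By Theorem~\ref{theo:iqc}(b) with $G=\nabla u$ and by \eqref{eq:Frel},
\[ \lim_{j\to\infty}\F_{\eps_j}(u_j)=\lim_{j\to\infty}\int_\Omega e_j\,dx\ge\liminf_{j\to\infty}\int_\Omega f(x,\nabla v_j)\,dx\ge\F_\rel(u).\qedhere \]
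\end{proof}

\subsection{Recovery sequence}

The flows will be generated by fields in
\[ \mathcal V:=\{\varphi\in C_c^\infty(\R^n\setminus D;\R^n):\DIV\varphi=0\text{ in a neighbourhood of }\overline\Omega\}. \]

\begin{lemma}\label{lemma:dense}
Every $v\in W^{1,p}_D(\Omega;\R^n)$ with $\DIV v=0$ is the limit in $W^{1,p}(\Omega;\R^n)$ of a sequence in $\mathcal V$.
\end{lemma}

\begin{proof}
We first show that the larger linear space
\[ \mathcal S:=\{\psi\in C_c^\infty(\R^n\setminus D;\R^n):\DIV\psi=0\text{ in a neighbourhood of }\partial\Omega\} \]
is dense in all of $W^{1,p}_D(\Omega;\R^n)$. By the definition of $W^{1,p}_D$ and a partition of unity, it suffices to approximate $\psi\in C_c^\infty(B;\R^n)$, where $B\subset\R^n\setminus D$ is a ball. Since $\partial\Omega$ is a closed null set, there are $d_k\in C_c^\infty(B\setminus\partial\Omega)$ with $d_k\to\DIV\psi$ in $L^p(B)$. Their integrals tend to $0$. After subtracting small multiples of a fixed bump function supported in $B\setminus\partial\Omega$, we may assume that the integrals vanish. The fields
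\[ \psi+\Bog_B(d_k-\DIV\psi)\in C_c^\infty(B;\R^n) \]
have divergence $d_k$, so they lie in $\mathcal S$, and they converge to $\psi$ in $W^{1,p}$.

Now take $\psi_k\in\mathcal S$ with $\psi_k\to v$ in $W^{1,p}(\Omega;\R^n)$. Then $c_k:=\int_\Omega\DIV\psi_k\,dx\to0$. If some $c_m$ is nonzero, we fix this $m$ and replace each $\psi_k$ by $\psi_k-(c_k/c_m)\psi_m$. So we may assume that all $c_k$ vanish. The functions $(\DIV\psi_k)|_\Omega$ belong to $C_c^\infty(\Omega)$, have integral $0$ and tend to $0$ in $L^p(\Omega)$. Therefore the fields $\psi_k-\Bog_\Omega\big((\DIV\psi_k)|_\Omega\big)$ lie in $\mathcal V$ and converge to $v$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{theo:gamma}]
The functional $\F'':=\Gamma\text{-}\limsup_{\eps\to0}\F_\eps$ is lower semicontinuous on $L^p(\Omega;\R^n)$. It suffices to prove
\begin{equation}\label{eq:upper}
\F''(u)\le\int_\Omega f(x,\nabla u)\,dx\qquad\text{for all }u\in\Adm .
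\end{equation}
Indeed, for $u\in\Adm$ take the $\varphi_k$ of Theorem~\ref{theo:iqc}(a) with $G=\nabla u$. Then $u+\varphi_k\in\Adm$, and \eqref{eq:upper} and \eqref{eq:Frel} give $\F''(u)\le\liminf_k\F''(u+\varphi_k)\le\F_\rel(u)$. For $u\notin\Adm$ there is nothing to show. By Lemma~\ref{lemma:dense}, \eqref{eq:cont} and lower semicontinuity again, we only need to prove \eqref{eq:upper} for $u=g+\varphi$ with $\varphi\in\mathcal V$.

Let $\Phi_t:\R^n\to\R^n$ be the flow of $\varphi$, that is, $\partial_t\Phi_t=\varphi\circ\Phi_t$ and $\Phi_0=\id$. The smooth fields
\[ \zeta_\eps:=\frac{\Phi_\eps-\id}{\eps}=\int_0^1\varphi\circ\Phi_{\eps s}\,ds \]
vanish outside $\supp\varphi$ and converge to $\varphi$ in $C^1(\R^n;\R^n)$. On $\Omega$ we define
\[ u_\eps:=g_\eps+\zeta_\eps\circ w_\eps,\qquad\text{so that}\qquad\id+\eps u_\eps=\Phi_\eps\circ w_\eps . \]
Since $w_\eps\to\id$ in $W^{1,\infty}$ and $\nabla\varphi$ is uniformly continuous, the chain rule gives $u_\eps\to g+\varphi=u$ in $W^{1,\infty}(\Omega;\R^n)$.

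We check that $u_\eps\in\Adm_\eps$ for small $\eps$. As $\supp\varphi$ has positive distance from $D$, the function $\zeta_\eps\circ w_\eps$ vanishes near $D$. Approximating it by functions smooth up to the boundary and multiplying these by a fixed cut-off, we see that it lies in $W^{1,p}_D(\Omega;\R^n)$. Next, for $x\in\Omega$ and $0\le t\le\eps$ we have
\[ |\Phi_t(w_\eps(x))-x|\le\eps\big(\|\varphi\|_{L^\infty}+\|g_\eps\|_{L^\infty}\big). \]
These trajectories thus stay in the neighbourhood of $\overline\Omega$ on which $\DIV\varphi=0$, and Liouville's formula yields, for a.e.\ $x\in\Omega$,
\[ \det(\Id+\eps\nabla u_\eps(x))=\exp\Big(\int_0^\eps(\DIV\varphi)\big(\Phi_t(w_\eps(x))\big)\,dt\Big)\det\nabla w_\eps(x)=1 . \]
Finally, the $\nabla u_\eps$ are uniformly bounded, so Lemma~\ref{lemma:lin} and \eqref{eq:cont} give $\F_\eps(u_\eps)\to\int_\Omega f(x,\nabla u)\,dx$. This proves \eqref{eq:upper} and completes the proof of Theorem~\ref{theo:gamma}.
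\end{proof}

\begin{rem}
This construction also avoids two difficulties in the arXiv version of \cite{JS}.
\begin{enumerate}
\item The solenoidal extension to a ball asserted in \cite[Proposition~4.2]{JS} need not exist if $\Omega$ has a cavity. An example is $x/|x|^n$ on a spherical shell around the origin, whose flux through the inner sphere is nonzero. Lemma~\ref{lemma:dense} is insensitive to the topology of $\Omega$. For pure traction problems, bodies with cavities are also admitted in \cite{MP20}.
\item The composition $w_\eps\circ\Phi_\eps$ used in \cite{JS} may evaluate $w_\eps$ outside $\Omega$, where a Lipschitz extension need not have determinant $1$. The map $\Phi_\eps\circ w_\eps$ involves only the given values of $w_\eps$.
\end{enumerate}
\end{rem}

%--------------------------------------------------------------------------
\appendix
\section{Appendix}
%--------------------------------------------------------------------------

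We record the three standard tools used above. Throughout, $U\subset\R^n$ is a bounded Lipschitz domain and $1<p<\infty$.

\subsection{Geometric rigidity}

The following estimate is proved in \cite{FJM} for $p=2$. For general $p$ see \cite{CS}.

\begin{theo}\label{theo:rigidity}
There is $C=C(U,p)$ such that every $y\in W^{1,p}(U;\R^n)$ admits a rotation $R\in\SO(n)$ with
$\|\nabla y-R\|_{L^p(U)}\le C\|\dist(\nabla y,\SO(n))\|_{L^p(U)}$.
\end{theo}

\subsection{Bogovskii operator}

We need to solve the divergence equation only for smooth data, see \cite{Bogovskii} or \cite[Section~III.3]{Galdi}.

\begin{theo}\label{theo:Bog}
There are a linear map $\Bog_U:\{d\in C_c^\infty(U):\int_Ud\,dx=0\}\to C_c^\infty(U;\R^n)$ and $C=C(U,p)$ such that $\DIV\Bog_Ud=d$ and $\|\Bog_Ud\|_{W^{1,p}(U)}\le C\|d\|_{L^p(U)}$.
\end{theo}

\subsection{Decomposition lemma}

This lemma is due to Fonseca, M\"uller and Pedregal \cite{FMP} and to Kristensen \cite{Kristensen}. The proof by truncation and projection follows \cite{Kristensen,FM} and is included only for completeness.

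\begin{lemma}\label{lemma:dec}
Let $u_j\weakly u$ in $W^{1,p}(U;\R^n)$. Along a subsequence there are $v_j\weakly u$ in $W^{1,p}(U;\R^n)$ such that $(|\nabla v_j|^p)$ is equiintegrable and $\nabla v_j-\nabla u_j\to0$ in measure.
\end{lemma}

\begin{proof}
Extend $(u_j)$ to a bounded sequence in $W^{1,p}(\R^n;\R^n)$ with supports in a fixed ball. Let $T_kX:=X$ if $|X|\le k$ and $T_kX:=0$ otherwise. Along a subsequence, $s_k:=\lim_j\|T_k\nabla u_j\|_{L^p}^p$ exists for every $k\in\N$, and $s_k\nearrow s<\infty$. Choose $k_j\to\infty$ so slowly that $F_j:=T_{k_j}\nabla u_j$ satisfies $\|F_j\|_{L^p}^p\to s$. Then $\lim_j\|F_j-T_kF_j\|_{L^p}^p=s-s_k$. Fixing $q\in(1,p)$, we therefore have
\begin{equation}\label{eq:trunc}
\lim_{k\to\infty}\sup_j\|F_j-T_kF_j\|_{L^p}=0,\qquad\|F_j-\nabla u_j\|_{L^q}^q\le k_j^{q-p}\|\nabla u_j\|_{L^p}^p\to0 .
\end{equation}
The projection $P=\nabla\Delta^{-1}\DIV$ onto gradients is composed of Riesz transforms, so it is bounded on $L^t(\R^n;\M)$ for every $1<t<\infty$, see \cite{Stein}. Define $v_j$ by $\nabla v_j=PF_j$ and $\int_U(v_j-u_j)\,dx=0$. Then $\nabla v_j-\nabla u_j=P(F_j-\nabla u_j)\to0$ in $L^q$. By Poincar\'e's inequality, $(v_j)$ is bounded in $W^{1,p}(U;\R^n)$ and $v_j-u_j\to0$ in $L^q(U;\R^n)$, so $v_j\weakly u$. For measurable $E\subset U$, H\"older's inequality and the boundedness of $P$ on $L^{2p}$ and $L^p$ give
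\[ \|\nabla v_j\|_{L^p(E)}\le Ck\,|E|^{1/(2p)}+C\|F_j-T_kF_j\|_{L^p}. \]
Together with \eqref{eq:trunc}, this proves the equiintegrability.
\end{proof}

\end{document}
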